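# Every Feller stochastic flow has a perfect version

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Jan and Raimond associate a stochastic flow of kernels with every compatible family of Feller semigroups. Their flow property holds outside a null set that depends on the times and on the starting point. We prove, under the same hypotheses, that the flow has a jointly measurable stationary version satisfying the flow property with no exceptions. All its trajectories are càdlàg after their starting time, and it is a flow of maps whenever the original flow is one. This answers a question of Schertzer, Sun and Swart for all Feller families. An example shows that right-continuity at every starting time cannot also be required.

## 1. Introduction and results

Let $M$ be a locally compact separable metric space and $(\mathsf P^{(n)}_t)_{n\ge1}$ a compatible family of conservative Feller semigroups on the spaces $M^n$. The main theorem of Le Jan and Raimond [LR, §§1.4, 2.4] gives random kernels $(k_{s,t})_{s\le t}$, unique in law, with stationary independent increments and $E\,k_{s,t}^{\otimes n}=\mathsf P^{(n)}_{t-s}$. They are continuous in probability in $(s,t,x)$. For each fixed $s\le t\le u$ and $x$, almost surely,

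$$k_{s,u}(x)=\int k_{s,t}(x,dy)\,k_{t,u}(y).\tag{1}$$

If $\mathsf P^{(2)}_t((x,x),\cdot)$ is always carried by the diagonal, each $k_{s,t}(x)$ is a.s. a Dirac mass. We call this *the case of maps*.

A version is *perfect* if (1) holds for all $s,t,u,x$ simultaneously. The following was known.

- Darling [D] constructed perfect flows of maps in great generality, but they are not measurable.
- Arnold and Scheutzow [AS] and Kager and Scheutzow [KS] proved perfection theorems that apply to spatially continuous flows. Coalescing and turbulent flows need not be spatially continuous.
- Schertzer, Sun and Swart [SSS] constructed perfect versions of Howitt–Warren flows. After their Definition 2.1 they note that it is not known whether such a version always exists, "even if we restrict ourselves to those defined by a consistent family of Feller processes".
- Riabov [R1] obtained random dynamical systems for a class of continuous coalescing flows on $\mathbb R$.
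- Raimond and Riabov [RR, §1] raised the question of perfect measurable versions of flows of maps with all trajectories càdlàg. They gave sufficient conditions for flows with continuous trajectories and verified them for certain coalescing flows on metric graphs.
- For general Feller families, Riabov [R2] obtained a version that is jointly measurable in $(s,t,x,\omega)$. The null set in (1) still depends on $s,t,u,x$.

**Setting.** The canonical probability space of the flow is separable and its shift is $L^2$-continuous [LR, §3.1]. By Mackey's point realization theorem [M], we may therefore work on a standard Borel probability space $(\Omega,\mathcal F,P)$ with a jointly Borel measure-preserving group $(\theta_r)_{r\in\mathbb R}$. On this space $k_{s,t}(x)\circ\theta_r=k_{s+r,t+r}(x)$ a.s., and $k$ generates $\mathcal F$ up to null sets.

Let $\mathcal F_{s,t}$ be generated by the Borel null sets and the $k_{u,v}(x)$ with $s\le u\le v\le t$. Then $\mathcal F_{-\infty,t}$ and $\mathcal F_{t,\infty}$ are independent and together generate $\mathcal F$. We always take $k_{s,t}$ to be $\mathcal F_{s,t}\otimes\mathcal B(M)$-measurable.

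Let $D(M)$ be the space of càdlàg paths $w:[0,\infty)\to M$. Write $\sigma_tw=w_{t+\cdot}$ and $\mathcal W_t=\sigma(w_r:r\le t)$. The space of probability measures on a space $A$ is denoted $\mathcal P(A)$.

**Theorem 1.** *After deleting a $\theta$-invariant Borel null set from $\Omega$, there is a Borel map $Q^*:\Omega\times M\to\mathcal P(D(M))$ with the following properties. Put $K^\omega_{s,s}(x)=\delta_x$, and for $t>s$ let $K^\omega_{s,t}(x)$ be the law of $w_{t-s}$ under $Q^*(\theta_s\omega,x)$.*

**(a) Version.** *If $s\le t$ and $\zeta$ is an $\mathcal F_{-\infty,s}$-measurable point of $M$, for instance a constant, then $K_{s,t}(\zeta)=k_{s,t}(\zeta)$ a.s.*

**(b) Perfection.** *For all $\omega$, $x$ and $t>0$, the conditional law of $\sigma_tw$ given $\mathcal W_t$ under $Q^*(\omega,x)$ is $Q^*(\theta_t\omega,w_t)$. In particular, for all $\omega$, $r$ and $s\le t\le u$,*

$$K^\omega_{s,t}K^\omega_{t,u}=K^\omega_{s,u},\qquad K^{\theta_r\omega}_{s,t}=K^\omega_{s+r,t+r}.$$

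**(c) Regularity.** *Every trajectory $t\mapsto K^\omega_{s,t}(x)$ is weakly càdlàg on $(s,\infty)$ and has a limit $K^\omega_{s,s+}(x)$. The set $\{x:K^\omega_{s,s+}(x)=\delta_x\}$ a.s. contains any given $\zeta$ as in (a). For every $\omega$, this set carries every measure $K^\omega_{r,s}(y)$ with $r<s$. If the one-point motion has continuous paths, every $Q^*(\omega,x)$ is carried by continuous paths.*

**(d) Maps.** *In the case of maps, every $Q^*(\omega,x)$ is a Dirac mass. Thus $K^\omega_{0,t}(x)=\delta_{\varphi(t,\omega,x)}$ for a measurable random dynamical system $\varphi$ over $\theta$.*

Since $\omega$ is a.s. a Borel function of countably many $k_{s,t}(x)$, the theorem gives a perfect version on any probability space carrying the flow.

The exception at the starting time in (c) cannot be removed.

**Theorem 2.** *There is a compatible Feller family on a countable compact space, in the case of maps, with the following property. Every perfect version of its flow, even a kernel-valued one, a.s. has a trajectory that is not right-continuous at its starting time.*

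So the general question of [RR] has a negative answer as posed, and a positive answer once exceptional points may jump at their starting time.

Two things are not claimed. At exceptional points, $K_{s,t}(x)$ may depend on the noise outside $[s,t]$. Also, the example in Theorem 2 has jumps. We do not decide whether the exception is needed for continuous one-point motions; it is not needed in the classes treated in [R1, RR].

**Method.** The obstacle to perfection is that two particles could occupy the same point at an exceptional time and have different futures. Section 3 excludes this for one initial law. Given the noise, the position determines the conditional law of the past at all times, and an orthogonality argument then shows that it determines the law of the future. Section 4 treats all initial laws at once by a minimax argument and a majority vote. Section 5 builds the flow.

The use of time reversal is inspired by Chung and Walsh [CW] and Azéma [A]. The coordinates on path laws follow Knight's prediction process [Kn]. Averaging over time shifts is the usual device of perfection theory [AS].

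## 2. Preliminaries

### 2.1 Standard tools

We use optional and predictable projections, compensators and the section theorems [DM]. A random set of times is called *thin* if it is contained in countably many graphs of random variables. We also use the following facts, the last three in standard Borel spaces.

- **(T1)** A thin predictable set is a.s. a countable disjoint union of graphs of predictable times. The optional and predictable projections of a bounded process differ only on a thin set [DM, IV.88, VI.46].
- **(T2)** A $[0,1]$-valued partial function with analytic graph extends to a Borel function. This follows by applying Lusin's separation theorem to $\{f\le c\}$ and $\{f>c\}$ for rational $c$.
- **(T3)** A coanalytic set of full measure for every member of a Borel family of probability measures contains a Borel set with the same property. This is the first reflection theorem [Ke, 35.10], which applies by [Ke, 29.26].
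- **(T4)** If $S\subset\Omega\times M$ is Borel and some Borel kernel gives positive mass to every section $S_\omega$, then $S$ contains the graph of a Borel map on $\Omega$ [Ke, 18.7].

We rename the original space $M_0$. From now on $M$ is its one-point compactification, with the added point absorbing. The extended family is compatible and Feller [LR, §1.4]. We write $d$ for compatible metrics on the compact spaces that occur, and fix a dense sequence $(f_n)$ in $C(M,[0,1])$.

### 2.2 Particles in the flow

Let $\mathcal T$ be the countable set of finite products, including the empty product, of the functions

$$w\mapsto p\int_0^\infty e^{-pu}f_n(w_u)\,du\qquad(p,n\in\mathbb N,\ p\ge1).$$

This family is multiplicative and separates paths. Hence $\nu\mapsto(\nu G)_{G\in\mathcal T}$ identifies $\mathcal P(D(M))$ with a Borel subset of $[0,1]^{\mathcal T}$. For each $G\in\mathcal T$, the function $t\mapsto G(\sigma_tw)$ is Lipschitz with a constant $L$ independent of $w$.

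The next lemma is the sampling construction of [LR, §2.6], with a parameter.

**Lemma 3.** *There is an $\mathcal F_{0,\infty}\otimes\mathcal B(M)$-measurable map $Q:\Omega\times M\to\mathcal P(D(M))$ with $Q(\omega,x)(w_0=x)=1$ and the following property. For each $x$ and $0<t_1<\dots<t_n$, the marginal of $Q(\omega,x)$ at these times is a.s.*

$$k_{0,t_1}(x,dx_1)\cdots k_{t_{n-1},t_n}(x_{n-1},dx_n).$$

*If $G\in\mathcal T$, or $G=\prod_i h_i(w_{t_i})$ with $h_i$ continuous, then $x\mapsto Q(\cdot,x)G$ is continuous in $L^2(P)$.*

*Proof.* Fix $x$. By (1), independence and Fubini's theorem, the displayed marginals at rational times are a.s. consistent. The $P$-average of their Kolmogorov extension is the law of the one-point motion at rational times. So the extension is a.s. carried by restrictions of càdlàg paths. This construction is jointly measurable; where it fails, use the constant path.

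Adding finitely many fixed times to the rationals gives the same measure a.s., so the formula holds at those times too. Finally, $E[Q(\cdot,x)G\;Q(\cdot,x')G]$ is the expectation of $G\otimes G$ for the two-point motion. It is continuous in $(x,x')$ by the Feller property. ∎

Let $\varpi$ be a bounded $L^2$ modulus of continuity of $x\mapsto Q(\cdot,x)G$. Let $(\chi_a)$ be a finite continuous partition of unity with $\chi_a$ supported within $\delta$ of $x_a$. If $\zeta$ is independent of $\mathcal F_{t,\infty}$, then

$$\Big\|Q(\theta_t\omega,\zeta)G-\sum_a\chi_a(\zeta)\,Q(\theta_t\omega,x_a)G\Big\|_2\le\varpi(\delta).\tag{2}$$

We need particles born at different times. Add an isolated point $\partial$ to $M$. Let $D$ be the set of càdlàg paths that equal $\partial$ on $[0,b)$ and lie in $M$ on $[b,\infty)$, for some $b=b(w)\in[0,\infty)$. For $G\in\mathcal T$ put $G(w)=0$ if $w_0=\partial$, and $Q(\omega,\partial)G=0$. On $\Omega\times D$ set

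$$\mathcal H^0_t=\mathcal F_{-\infty,t}\otimes\mathcal W_t,\qquad \mathcal G^0_t=\mathcal F\otimes\mathcal W_t .$$

A law $\mathbb P$ on $\Omega\times D$ with first marginal $P$ is *admissible* if for every $t\ge0$:

- **(A1)** $\mathcal F_{t,\infty}$ is independent of $\mathcal H^0_t$;
- **(A2)** on $\{b\le t\}$, the conditional law of $\sigma_tw$ given $\mathcal G^0_t$ is $Q(\theta_t\omega,w_t)$.

Mixtures of admissible laws are admissible. We write $\mathcal H$ and $\mathcal G$ for the usual augmentations under the law being considered.

Let $\mathcal I$ be the set of $\mathcal F_{-\infty,0}$-measurable random probability measures $\lambda$ on $M$, up to a.s. equality. Give it the topology generated by $\lambda\mapsto E[F\,\lambda f]$, for $F\in L^2(P)$ and $f\in C(M)$. It is compact and metrizable, by weak compactness of balls in the separable space $L^2(P)$. Put

$$\mathbb P_\lambda(d\omega,dw)=P(d\omega)\int\lambda_\omega(dx)\,Q(\omega,x)(dw).$$

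For $s>0$, let $\mathbb P_{s,\lambda}$ be the image of $\mathbb P_\lambda$ under $(\omega,w)\mapsto(\theta_{-s}\omega,w^s)$. Here $w^s_t=\partial$ for $t<s$ and $w^s_t=w_{t-s}$ for $t\ge s$. All these laws are admissible, by Lemma 3 and independence of increments.

### 2.3 The environment

Enumerate the triples $(s_j,u_j,x_j)$ with $s_j<u_j$ rational and $x_j$ in a countable dense subset of $M$. Put $t^j=(t\vee s_j)\wedge u_j$. Let $\mu^j_t$ be the law of $w_{t^j-s_j}$ under $Q(\theta_{s_j}\omega,x_j)$. This is a càdlàg version of $k_{s_j,t^j}(x_j)$. Define

$$\xi_t=(\mu^j_t)_j\in\Xi:=\mathcal P(M)^{\mathbb N},\qquad X_t=(\xi_t,w_t).$$

Let $J(\omega)\subset\mathbb R$ be the countable set of jump times of $\xi$.

**Lemma 4.**

1. *For bounded $F$ on $\Omega$, the martingale $V^F_t=E[F\mid\mathcal F_{-\infty,t}]$ has a càdlàg version that jumps only on $J$.*
2. *For each $r$, a.s. $J(\theta_r\omega)=J(\omega)-r$.*
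3. *Let $\mathbb P$ be admissible and $\beta$ bounded and Borel. On $\{t\ge b\}$, the $\mathcal H$-optional projection of $\beta(t,\omega,\sigma_tw)$ equals $g(t,X_t)$ for some Borel $g$.*

*Proof.* Take $F=\prod_{i\le n}\mu^{j_i}_{u_{j_i}}h_i$ with $h_i\in C(M)$, and take $G\in\mathcal T$. By (1), (A1) and (A2), on $\{b\le t\}$,

$$\mathbb E[F\,G(\sigma_tw)\mid\mathcal H^0_t]=\int\Phi(t,z_1,\dots,z_n,w_t)\prod_i\mu^{j_i}_t(dz_i),$$

where

$$\Phi(t,z_1,\dots,z_n,z)=E\Big[Q(\theta_t\omega,z)G\,\prod_ik_{t^{j_i},u_{j_i}}h_i(z_i)\Big].$$

Each factor is bounded and $L^2$-continuous in its parameters, so $\Phi$ is continuous. The conditional expectation is therefore a continuous function of $(t,X_t)$. Approximating stopping times from above shows that this function gives the optional projection. Such $F$ generate $\mathcal F$ up to null sets, so the monotone class theorem proves (3).

With $G=1$, the same formula expresses $V^F_t$ as a continuous function of $(t,\xi_t)$, for all real $t$. Density in $L^2$ and Doob's inequality give (1).

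For $F=\mu^j_{u_j}f_n$ we have $V^F_t=\mu^j_t(\mathsf P^{(1)}_{u_j-t}f_n)$ on $[s_j,u_j]$. If $\xi$ jumps at $t$, then some $\mu^jf_n$ does. After replacing $u_j$ by a rational slightly larger than $t$, the corresponding $V^F$ also jumps at $t$. So $J$ is the union of the jump sets of countably many martingales $V^F$. Since $V^F_t\circ\theta_r=V^{F\circ\theta_r}_{t+r}$, part (1) gives $J(\theta_r\omega)+r\subset J(\omega)$ a.s. The reverse inclusion follows by symmetry. ∎

### 2.4 Predictions

Until Section 5, fix $G\in\mathcal T$. Define Borel functions of $(t,\omega,w)$ by

$$y_t=Q(\theta_t\omega,w_t)G,\qquad Y_t=\limsup_n\,n\!\int_t^{t+1/n}\!y_r\,dr,\qquad Y_{t-}=\limsup_n\,n\!\int_{t-1/n}^t\!y_r\,dr .$$

We use the following observation twice.

**(∗)** *Suppose that, under some law on $\Omega\times D$, we have $y_r=\mathbb E[G\circ\sigma_r\mid\mathcal G^0_r]$ a.s. for almost every $r$. Then $Y$ is a.s. càdlàg with left limits $Y_{t-}$, and it is the $\mathcal G$-optional projection of $G\circ\sigma_t$.*

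Indeed, $\mathbb E[G\circ\sigma_r\mid\mathcal G^0_r]+Lr$ is a submartingale. It agrees a.s. with its right-continuous regularization at all but countably many $r$, and Fubini's theorem gives (∗).

This applies to every admissible law. Since $Y_t+Lt$ is a submartingale that is bounded on bounded intervals,

$$\mathbb E\sum_{t\le T}(Y_t-Y_{t-})^2<\infty.\tag{3}$$

If $\rho$ is a $\mathcal G$-predictable time, an announcing sequence shows that on $\{b<\rho<\infty\}$,

$$Y_{\rho-}=\mathbb E[G\circ\sigma_\rho\mid\mathcal G_{\rho-}]=\mathbb E[Y_\rho\mid\mathcal G_{\rho-}].\tag{4}$$

**Lemma 5.** *There are a function $\varepsilon(h)$, tending to $0$ with $h$, and a Borel function $e_0$ such that for every admissible law and every finite $\mathcal H$-stopping time $\tau\ge b$,*

$$\mathbb E\sup_{r\le h}\big(d(X_{\tau+r},X_\tau)+|Y_{\tau+r}-Y_\tau|\big)\le\varepsilon(h),\qquad Y_\tau=e_0(\tau,\omega,w_\tau)\ \text{ a.s.}$$

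*Moreover $Y_t=y_t$ a.s. for each fixed $t$, and $X$ a.s. does not jump at any given $\mathcal H$-predictable time greater than $b$.*

*Proof.* First use the laws $\mathbb P_{\delta_x}$. The Feller property on the compact space $M$ gives $\mathbb E\sup_{r\le h}d(w_r,x)\to0$, uniformly in $x$. Also,

$$\|y_h-y_0\|_2\le\|\varpi(d(w_h,x))\|_2+\|Q(\theta_h\cdot,x)G-Q(\cdot,x)G\|_2 .$$

This tends to $0$ uniformly in $x$, because $\theta$ acts continuously on $L^2$ and $\{Q(\cdot,x)G:x\in M\}$ is compact there. The process $y_r$ is within $Lr$ of the martingale $\mathbb E[G\mid\mathcal G^0_r]$. By Doob's inequality, $\mathbb E\sup_{r\in\mathbb Q\cap[0,h]}|y_r-y_0|\to0$ uniformly in $x$.

Now take any admissible law. By (A1) and (A2), the same bounds hold for the increments of $w$ and $y$ after a fixed time $t$, conditionally on $\mathcal H^0_t$, on $\{b\le t\}$. In particular $Y_t=y_t$ a.s. A uniform conditional bound also holds for $\xi$, since for $t<u_j$ and $f\in C(M)$,

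$$\sup_{r\le h}|\mu^j_{t+r}f-\mu^j_tf|\le\int\mu^j_t(dz)\,Q(\theta_{t^j}\omega,z)\Big[\sup_{r\le h}|f(w_r)-f(z)|\Big]\quad\text{a.s.}$$

These bounds pass to $\tau_n=2^{-n}(\lfloor2^n\tau\rfloor+1)$, and then to $\tau$ by right-continuity and Fatou's lemma. Applying them along an announcing sequence proves the claim about predictable times.

Finally, by (A1),

$$\mathbb E\,|Y_{\tau_n}-Q(\theta_{\tau_n}\omega,w_\tau)G|\le\mathbb E\,\varpi(d(w_{\tau_n},w_\tau)).$$

The right side tends to $0$ uniformly in $\tau$ and in the law. Along a fixed fast subsequence, $Q(\theta_{\tau_n}\omega,w_\tau)G$ therefore converges a.s. to $Y_\tau$. Its limit superior along that subsequence defines $e_0$. ∎

## 3. One initial law

**Proposition 6.** *For every admissible law there is a Borel function $g$ such that, almost surely,*

$$\begin{aligned}Y_{t-}&=g(t,\omega,X_{t-})&&\text{for all }t>0,\\ Y_t&=g(t,\omega,X_t)&&\text{at all jump times of }X.\end{aligned}\tag{5}$$

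*Proof.* **Step 1: jumps of $w$ in $(b,\infty)\setminus J$ avoid every thin $\mathcal G$-predictable set.**

These jumps are exhausted by countably many $\mathcal H$-stopping times $\tau$. By Lemma 5 each is totally inaccessible, so its $\mathcal H$-compensator $A$ is continuous.

Let $F$ be a bounded function of $\omega$ and $H$ a bounded $\mathcal H$-predictable process. By (A1), $V^F$ is also the $\mathcal H$-martingale of $F$. By Lemma 4 it does not jump at $\tau$. Hence

$$\mathbb E[FH_\tau;\tau<\infty]=\mathbb E[V^F_{\tau-}H_\tau;\tau<\infty]=\mathbb E\int V^F_{t-}H_t\,dA_t=\mathbb E\int FH_t\,dA_t .$$

The products $FH$ generate the $\mathcal G$-predictable $\sigma$-field on $t>0$, up to evanescent sets. So the two outer terms remain equal when $FH$ is replaced by any bounded $\mathcal G$-predictable process. Since $dA$ does not charge countable sets, the claim follows.

**Step 2: the position determines the law of the past.**

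Let $\mathcal R^0_t=\mathcal F\otimes\sigma(w_u:u\ge t)$, and let $\mathcal R_t$ be the completion of $\bigcap_{r<t}\mathcal R^0_r$. In the time parameter $1/t$ this filtration satisfies the usual conditions. The word *backward* refers to it, and $\widehat H$ denotes the backward predictable projection of $H$.

A process that is right-continuous in $t$ and $\mathcal R^0$-adapted is backward predictable. Thus $Y$ is backward predictable, and so is every Borel function of $(t,\omega,w_t)$.

Let $F$ be bounded and $\mathcal W_r$-measurable. Put

$$B_t=\lim_{q\downarrow t}\mathbb E[F\mid\mathcal R^0_q]\qquad(q>t\text{ rational}).$$

Then $B$ is càdlàg, $B_{t-}$ is the backward martingale $\mathbb E[F\mid\mathcal R_t]$, and $B=\widehat F$.

On $\{w_q\ne\partial\}$, the joint conditional law of $\mathcal F_{q,\infty}$ and $\sigma_qw$ given $\mathcal H^0_q$ depends only on $w_q$. So for $q>r$, on this event,

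$$\mathbb E[F\mid\mathcal R^0_q]=\mathbb E[F\mid\mathcal F_{-\infty,q}\vee\sigma(w_q)]=:h_q(\omega,w_q).$$

It follows that $B$ is $\mathcal H$-adapted, hence optional, on $\{t>r,\ t\ge b\}$. On the same set, $B_t=\limsup_{q\downarrow t}h_q(\omega,w_q)$ is a Borel function of $(t,\omega,\sigma_tw)$. An optional process equals its own optional projection. Lemma 4(3) therefore gives a Borel $g_F$ with

$$B_t=g_F(t,X_t)\quad\text{for all }t>r\text{ with }t\ge b.\tag{6}$$

Let $\mathcal L$ be the $\sigma$-field on $(0,\infty)\times\Omega\times D$ generated by the $\mathcal G$-predictable processes and by $(w_t)$. Up to evanescent sets, it is generated by the products $h(t,\omega,w_t)\,F\,1_{t>r}$ with $F$ as above. By (6) and the monotone class theorem:

*If $H$ is bounded, $\mathcal L$-measurable and zero before $b$, then $\widehat H_t$ is a Borel function of $(t,\omega,w_t)$.*

**Step 3: the position determines the law of the future.**

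Put $Y^*_t=Y_t$ if $X$ jumps at $t$, and $Y^*_t=Y_{t-}$ otherwise. This process vanishes before $b$. At the jump times $t\ge b$ of $X$, Lemma 5 gives $Y_t=e_0(t,\omega,w_t)$. Hence $Y^*$ is $\mathcal L$-measurable. By Step 2,

$$\widehat{Y^*_t}=g_1(t,\omega,w_t)$$

for a Borel $g_1$ with values in $[0,1]$ and $g_1(\cdot,\cdot,\partial)=0$. Set

$$\Delta=Y-Y^*,\qquad N=\widehat\Delta-\Delta=Y^*-g_1(t,\omega,w_t).$$

We show that $N=0$. All sums below run over $0<t\le T$.

The process $\Delta$ is backward optional with thin support, and $\mathbb E\sum\Delta_t^2<\infty$ by (3). By (T1), $\widehat\Delta$ is supported by countably many disjoint graphs of backward predictable times. At each of these times $\widehat\Delta$ is a conditional expectation of $\Delta$. Consequently

$$\mathbb E\sum\widehat\Delta_t^2\le\mathbb E\sum\Delta_t^2<\infty,\qquad \mathbb E\sum N_t\widehat\Delta_t=0.\tag{7}$$

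Next consider the $\mathcal G$-predictable process

$$N'_t=\big(Y_{t-}-g_1(t,\omega,w_{t-})\big)\,1_{\{t>b,\ t\notin J\}}.$$

It equals $N$ at the continuity times of $X$, so its support is thin. By its definition and Step 1, it vanishes at all jump times of $X$. So does $\Delta$. Thus $|N'|\le|N|$ and $N_t\Delta_t=N'_t(Y_t-Y_{t-})$.

Exhaust the support of $N'$ by disjoint $\mathcal G$-predictable times and apply (4). This gives

$$\mathbb E\sum N_t\Delta_t=0,$$

where the sum converges absolutely by the Cauchy–Schwarz inequality. Subtracting this from (7) yields $\mathbb E\sum N_t^2=0$.

Hence $N=N'=0$. This proves (5), with $g_1$, except for the left limits at times in $J$.

**Step 4: left limits on $J$.**

Exhaust $J\cap(0,\infty)$ by Borel functions $\rho$ of $\omega$ with disjoint graphs. They are backward stopping times.

For $F$ as in Step 2, the set $\{t>r\vee b:B_{t-}\ne g_F(t,X_{t-})\}$ is $\mathcal H$-predictable. By (6) it contains only jump times of $B$ or $X$, so it is thin. By (T1) and Lemma 5, it contains no jump time of $X$. Therefore

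$$\mathbb E[F\mid\mathcal R_\rho]=B_{\rho-}=g_F(\rho,X_{\rho-})\quad\text{on }\{r\vee b<\rho<\infty\}.$$

By the monotone class theorem, for every bounded $\mathcal G$-predictable $H$, the variable $\mathbb E[H_\rho\mid\mathcal R_\rho]$ is a Borel function of $(\omega,w_{\rho-})$ on $\{b<\rho<\infty\}$. Take $H_t=Y_{t-}$, for which $H_\rho$ is itself $\mathcal R_\rho$-measurable. We obtain a Borel $g_2$, zero at $\partial$, with $Y_{t-}=g_2(t,\omega,w_{t-})$ for all positive $t\in J$.

Finally, let $g(t,\omega,(a,x))$ be $g_2(t,\omega,x)$ if $t\in J(\omega)$ and $a=\xi_{t-}(\omega)$, and $g_1(t,\omega,x)$ otherwise. ∎

## 4. All initial laws at once

The laws $\mathbb P_{s,\lambda}$ have no common dominating measure, so the next statement needs a separate argument.

**Proposition 7.** *There is one Borel function $g$, with values in $[0,1]$, such that (5) holds $\mathbb P_{s,\lambda}$-a.s. for every $s\ge1$ and $\lambda\in\mathcal I$.*

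*Proof.* Let $\mathcal A_n=[1,n]\times\mathcal I$, a compact metrizable space. Let

$$W=D\big(\Xi\times(M\cup\{\partial\})\big)\times[0,1]^{\mathbb Q_+},$$

with the Skorokhod topology on the first factor. This is a Polish space. Define $\iota:\Omega\times D\to W$ by

$$\iota(\omega,w)=\big(X,(Y_{q\vee b})_{q\in\mathbb Q_+}\big).$$

**Step 1: continuity.** *For each bounded $F\ge0$ on $\Omega$, the image of $F\cdot\mathbb P_{s,\lambda}$ under $\iota$ is weakly continuous in $(s,\lambda)$.*

By Lemma 5 and Aldous's criterion [Ka, Theorem 16.11], the laws of $X_{s+\cdot}$ are tight. Before time $s$ we have $X=(\xi,\partial)$, where $\xi$ has a fixed law and no fixed discontinuity. So the laws of $\iota$ are tight along any convergent sequence of parameters.

It remains to check convergence of finite-dimensional distributions, with $X$ sampled at times other than the limiting birth time. Functions of $\xi$ can be absorbed into $F$. It therefore suffices to consider

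$$\mathbb E_\lambda\Big[F(\theta_{-s}\omega)\prod_ih_i(w_{t_i-s})\prod_lY_{(q_l-s)^+}\Big],\qquad t_i>s,\quad h_i\in C(M).$$

By Lemma 5, this is continuous in $s$, uniformly in $\lambda$. For fixed $s$, (2) approximates it, uniformly in $\lambda$, by finite sums of terms

$$E\Big[F'\int\lambda(dx)\,Q(\omega,x)G'\Big],$$

with $F'$ bounded and $G'$ a product of continuous functions of coordinates. A second application of (2), at time $0$, shows that each such term is continuous in $\lambda$.

**Step 2: behaviour after a jump.**

Say that $(v,\eta)\in W$ satisfies $(U_l)$ if the following holds. Whenever $\rho\le l$, $v_\rho\in\Xi\times M$ and $d(v_{\rho-},v_\rho)>1/l$, we have

$$|\eta_q-\eta_{q'}|\le1/l\quad\text{for all rational }q,q'\in(\rho,\rho+\delta_l).$$

By Step 1, the number of such jumps of $X$ is tight over $\mathcal A_l$. By Lemma 5, we can choose $\delta_l>0$ so that $\iota$ violates $(U_l)$ with probability at most $2^{-l}$, uniformly over $\mathcal A_l$. Under each $\mathbb P_{s,\lambda}$, condition $(U_l)$ then holds a.s. for all large $l$.

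**Step 3: a closed relation.**

Let $m\ge1$ be an integer and $I$ a closed interval. Say that $(v,\eta)$ makes an *$(m,I)$-visit* to $(t,z)\in[1/m,m]\times(\Xi\times M)$ if it satisfies $(U_l)$ for all $l\ge m$ and one of the following holds:

- (i) $v_{t-}=z$, and $\eta_q\in I$ for all rational $q\in(t-1/m,t)$;
- (ii) $v_t=z$, $d(v_{t-},v_t)\ge1/m$, and $\eta_q\in I$ for all rational $q\in(t,t+1/m)$.

An $(m,I)$-visit is also an $(m',I)$-visit for every $m'\ge m$.

*Claim.* Suppose that at $(\omega,w)$ the function $Y$ is càdlàg with left limits $Y_{t-}$, and that (5) holds for some $g$. Let $(v^n,\eta^n)\to(v,\eta)=\iota(\omega,w)$. If $(v^n,\eta^n)$ makes an $(m,I)$-visit to $(t_n,z_n)$ and $(t_n,z_n)\to(t,z)$, then $g(t,\omega,z)\in I$.

To prove this, take time changes $\kappa_n\to\mathrm{id}$ with $v^n\circ\kappa_n\to v$ locally uniformly, and put $\rho_n=\kappa_n(t)$. Along a subsequence, one of three cases occurs.

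- *The visits are of type (ii).* The jumps of $v$ larger than $1/(2m)$ are isolated, so $t_n=\rho_n$ eventually. Thus $z=v_t\ne v_{t-}$, and $\eta_q\in I$ on $(t,t+1/m)$. Hence $g(t,\omega,z)=Y_t\in I$.
- *They are of type (i), and either $t_n\le\rho_n$ or $v$ is continuous at $t$.* Then $z=v_{t-}$, so $t>b$, and $\eta_q\in I$ on $(t-1/m,t)$. Hence $g(t,\omega,z)=Y_{t-}\in I$.
- *They are of type (i), $t_n>\rho_n$, and $v$ jumps at $t$.* Then $z=v_t$. Fix a large $l$. For large $n$, condition $(U_l)$ applies to $v^n$ at $\rho_n$, and $\eta^n_q\in I$ for rational $q\in(\rho_n,t_n)$. So $\eta^n$ is within $1/l$ of $I$ on $(\rho_n,\rho_n+\delta_l)$. Letting $n\to\infty$ and then $l\to\infty$ gives $g(t,\omega,z)=Y_t\in I$.

This proves the claim.

Now fix $m$ and disjoint closed intervals $I,I'$ with rational endpoints. Consider the pairs in $W^2$ whose members make, respectively, an $(m,I)$-visit and an $(m,I')$-visit to a common point. Let $R$ be the closure of this set of pairs. Call $O\subset W$ *free* if $O^2\cap R=\emptyset$.

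The set of possible points $(t,z)$ is compact. So the claim and Proposition 6 imply that, under any admissible law and for almost every $\omega$, the conditional law of $\iota$ given $\omega$ is carried by a free set.

**Step 4: minimax and majority vote.**

Let $\mathcal U$ be the countable family of free finite unions of sets from a countable base of $W$. Since $R$ is closed, every compact free set lies in a member of $\mathcal U$. For a measurable map $O:\Omega\to\mathcal U$, put

$$p_O(s,\lambda)=\mathbb P_{s,\lambda}\big(\iota\in O(\omega)\big).$$

Decomposing according to the value of $O$ and using Step 1 shows that $p_O$ is lower semicontinuous.

Fix $n$ and put $\epsilon=2^{-n}$. For $\pi\in\mathcal P(\mathcal A_n)$, the mixture $\int\mathbb P_{s,\lambda}\,d\pi$ is admissible. By Step 3 and inner regularity, for almost every $\omega$ some member of $\mathcal U$ has conditional probability greater than $1-\epsilon$. Choosing the first such member gives a map $O$ with

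$$\int p_O\,d\pi\ge1-\epsilon.\tag{8}$$

It follows that some finite convex combination $\sum_ic_i\,p_{O_i}$ exceeds $1-2\epsilon$ everywhere on $\mathcal A_n$. Suppose not. The continuous functions lying below such combinations then form a convex set disjoint from the open convex set $\{f\in C(\mathcal A_n):f>1-2\epsilon\}$. The Hahn–Banach theorem gives a probability measure $\pi$ with $\int f\,d\pi\le1-2\epsilon$ on the first set. By lower semicontinuity, $\int p_O\,d\pi\le1-2\epsilon$ for every $O$. This contradicts (8).

With such a combination, define the Borel set

$$\Gamma_n=\Big\{(\omega,w):\sum_ic_i\,1_{O_i(\omega)}(\iota(\omega,w))>\tfrac12\Big\}.$$

Markov's inequality gives $\mathbb P_{s,\lambda}(\Gamma_n^c)\le4\cdot2^{-n}$ on $\mathcal A_n$. If $(\omega,w)$ and $(\omega,w')$ both lie in $\Gamma_n$, their images under $\iota$ lie in a common $O_i(\omega)$, because two strict majorities intersect. So these images are not related by $R$.

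The set $\liminf_n\Gamma_n$ has the same property, and it has full measure for every $\mathbb P_{s,\lambda}$. Let $\Gamma$ be the intersection of these sets over the countably many triples $(m,I,I')$.

**Step 5: conclusion.**

Consider the set of $(t,\omega,z,c)$, with $c\in[0,1]$, for which there is a path $w$ such that:

- $(\omega,w)\in\Gamma$;
- for every rational closed interval $I$ containing $c$ in its interior, $\iota(\omega,w)$ makes an $(m,I)$-visit to $(t,z)$ for some $m$.

This set is analytic. By the construction of $\Gamma$, it is the graph of a partial function of $(t,\omega,z)$. Extend that function to a Borel $g$ by (T2), and put $g=0$ when $z\in\Xi\times\{\partial\}$.

Under each $\mathbb P_{s,\lambda}$, Step 2 shows that the graph a.s. contains $(t,\omega,X_{t-},Y_{t-})$ for all $t>b$. It also contains $(t,\omega,X_t,Y_t)$ for all jump times $t\ge b$ of $X$. This is (5). ∎

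## 5. Proof of Theorem 1

From now on paths lie in $D(M)$. Write $\Theta_r(\omega,w)=(\theta_r\omega,\sigma_rw)$. Let $Z_t$ and $Z_{t-}$ be the elements of $[0,1]^{\mathcal T}$ whose $G$-coordinates are the functions $Y_t$ and $Y_{t-}$ of §2.4. By their definition, these commute exactly with the shifts $\Theta_r$.

**Step 1: a stationary prediction.**

Collect the functions of Proposition 7 into one $[0,1]^{\mathcal T}$-valued function $g$. Put $e_1(t,\omega,x)=g(t,\omega,(\xi_t(\omega),x))$. Define, coordinatewise,

$$e(\omega,x)=\limsup_n\int_n^{n+1}e_1(s,\theta_{-s}\omega,x)\,ds .$$

For every $\lambda\in\mathcal I$, we claim that $\mathbb P_\lambda$-a.s.

$$\begin{aligned}Z_{t-}&=e(\theta_t\omega,w_{t-})&&\text{for all }t>0,\ t\notin J,\\ Z_t&=e(\theta_t\omega,w_t)&&\text{for all }t>0,\ t\in J,\text{ and for }t=0.\end{aligned}\tag{9}$$

Fix $s\ge1$. The birth time $s$ is a jump time of $X$ under $\mathbb P_{s,\lambda}$. So Proposition 7 and Lemma 4(2) give (9) with $e_1(s+t,\theta_{-s}\omega,\cdot)$ in place of $e(\theta_t\omega,\cdot)$. The set of $(s,\omega,w)$ where this holds is coanalytic, hence universally measurable. By Fubini's theorem, a.s. it holds for almost every $s$. Now (9) follows from

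$$e(\theta_t\omega,x)=\limsup_n\int_{n-t}^{n+1-t}e_1(s+t,\theta_{-s}\omega,x)\,ds .$$

Taking $t=0$ in (9) and using Lemma 5, we get

$$e(\omega,w_0)=Q(\omega,w_0)\qquad\mathbb P_\lambda\text{-a.s.}\tag{10}$$

Next let $\rho$ be a $\mathcal G$-predictable time with graph in $(0,\infty)\setminus J$. By (4), $Z_{\rho-}$ is the conditional law of $\sigma_\rho w$ given $\mathcal G_{\rho-}$. By Step 1 of Proposition 6, $w_\rho=w_{\rho-}$ a.s. The predictable section theorem shows that a.s., for all positive $t\notin J$, the vector $Z_{t-}$ is a probability measure on paths starting at $w_{t-}$.

**Step 2: an invariant Borel set of paths.**

Let $C$ be the set of $(\omega,w)$ such that, for every $t>0$, at least one of the following holds:

- **(L)** $Z_{t-}=e(\theta_t\omega,w_{t-})$, and this is a probability measure on paths starting at $w_{t-}$;
- **(R)** $Z_t=e(\theta_t\omega,w_t)$.

The set $C$ is coanalytic and satisfies $\Theta_rC\subset C$. By Step 1, it has full measure for each $\mathbb P_\lambda\circ\Theta_r^{-1}$ with $\lambda\in\mathcal I$ and $r\ge0$. By (T3), it contains a Borel set $C'$ of full measure for all these laws. Put

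$$\Lambda=\{(\omega,w):\Theta_r(\omega,w)\in C'\text{ for almost every }r>0\}.$$

Then $\Lambda$ is Borel, $\Theta_r\Lambda\subset\Lambda$ for all $r\ge0$, and $\mathbb P_\lambda(\Lambda)=1$ for all $\lambda$. Also $\Lambda\subset C$, since the condition at time $t$ can be read from $\Theta_r(\omega,w)$ for any $r<t$.

**Step 3: good path laws.**

Let $D_0$ be the set of continuous paths in $M_0$ if the one-point motion is continuous, and $D(M_0)$ otherwise. Call a pair $(\omega,\nu)\in\Omega\times\mathcal P(D(M))$ *good* if:

1. $\nu(\Lambda_\omega\cap D_0)=1$;
2. for almost every $r>0$, the conditional law of $\sigma_rw$ given $\mathcal W_r$ under $\nu$ is $Q(\theta_r\omega,w_r)$;
3. in the case of maps, $\nu$ is a Dirac mass.

At a given $r$, condition 2 consists of the countably many equations

$$\int G(w_{\cdot\wedge r})\big[G'(\sigma_rw)-Q(\theta_r\omega,w_r)G'\big]\,\nu(dw)=0,\qquad G,G'\in\mathcal T.\tag{11}$$

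So the good pairs form a Borel set. Define the Borel set

$$S=\{(\omega,x):e(\omega,x)\text{ is a law on paths starting at }x,\text{ and }(\omega,e(\omega,x))\text{ is good}\}.$$

By (10), (A2) and Fubini's theorem,

$$(\omega,w_0)\in S\quad\mathbb P_\lambda\text{-a.s., for every }\lambda\in\mathcal I\text{ carried by }M_0.\tag{12}$$

**Lemma 8.** *Let $(\omega,\nu)$ be good and let $t>0$ be arbitrary. Under $\nu$, the conditional law of $\sigma_tw$ given $\mathcal W_t$ is $e(\theta_t\omega,w_t)$, and $(\theta_t\omega,w_t)\in S$ a.s.*

*Proof.* Apply (∗) to $\delta_\omega\otimes\nu$. It shows that $Z_{t-}$ and $Z_t$ are the conditional laws of $\sigma_tw$ given $\mathcal W_{t-}$ and $\mathcal W_{t+}$, respectively.

The event that (L) holds at $t$ belongs to $\mathcal W_{t-}$. On this event $w_t=w_{t-}$ a.s., so conditioning on $\mathcal W_t=\mathcal W_{t-}\vee\sigma(w_t)$ also gives $Z_{t-}=e(\theta_t\omega,w_t)$.

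Off this event, (R) holds a.s. There the conditional law given $\mathcal W_{t+}$ is $e(\theta_t\omega,w_t)$, which is $\mathcal W_t$-measurable. This proves the first assertion.

This conditional law a.s. starts at $w_t$. It inherits conditions 1 and 3, with $\theta_t\omega$ in place of $\omega$, because $\Lambda$ and $D_0$ are invariant. If $\nu$ satisfies condition 2 at time $t+r$, then the conditional law a.s. satisfies (11) at time $r$, again with $\theta_t\omega$. Fubini's theorem gives condition 2. ∎

**Step 4: the flow.**

Fix $x_0\in M_0$. Let $\Omega_0$ be the set of $\omega$ such that $(\theta_r\omega,x_0)\in S$ for almost every $r\in\mathbb R$. It is Borel and $\theta$-invariant, and $P(\Omega_0)=1$ by (12). For $\omega\in\Omega_0$, Lemma 8 shows that the probability measure

$$\int_0^1e(\theta_{-r}\omega,x_0)(w_r\in\cdot)\,dr$$

is carried by $S_\omega$. By (T4), there is a Borel map $x^*$ on $\Omega_0$ with $(\omega,x^*(\omega))\in S$. For $\omega\in\Omega_0$ and $x\in M_0$, define

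$$Q^*(\omega,x)=\begin{cases}e(\omega,x)&\text{if }(\omega,x)\in S,\\ e(\omega,x^*(\omega))&\text{otherwise.}\end{cases}$$

Every pair $(\omega,Q^*(\omega,x))$ is good, and $Q^*=e$ on $S$. Lemma 8 therefore gives the Markov property in (b). The flow identity follows by taking marginals, and the shift identity holds by definition.

For (a), apply (10) and (12) to $\lambda=\delta_{\zeta\circ\theta_{-s}}$. Almost surely, $(\theta_s\omega,\zeta)\in S$ and $Q^*(\theta_s\omega,\zeta)=Q(\theta_s\omega,\zeta)$. By Lemma 3 and the independence of $\zeta$ from $\mathcal F_{s,\infty}$, the marginal of this law at time $t-s$ is a.s. $k_{s,t}(\zeta)$.

For (c), every $Q^*(\omega,x)$ is carried by $D_0$, so dominated convergence gives the regularity of the trajectories. We have $K^\omega_{s,s+}(x)=\delta_x$ exactly when $(\theta_s\omega,x)\in S$. The remaining claims follow from (12) and Lemma 8.

Part (d) is condition 3. ∎

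## 6. Proof of Theorem 2

Let $M=\{0,1,2,\dots\}\cup\{\infty\}$ be the one-point compactification of the nonnegative integers. Let $\Pi_n$ and $\Pi'_n$, for $n\ge1$, be independent rate-one Poisson processes on $\mathbb R$. Put $\Pi'_0=\Pi'_\infty=\emptyset$ and

$$\ell_{s,t}=\min\{n\ge1:\Pi_n\cap(s,t]\ne\emptyset\},\qquad\min\emptyset=\infty .$$

Define

$$\phi_{s,t}(x)=\begin{cases}0&\text{if }u\in\Pi'_{x\wedge\ell_{s,u}}\text{ for some }u\in(s,t],\\ x\wedge\ell_{s,t}&\text{otherwise.}\end{cases}$$

Thus a point of $\Pi_n$ moves all particles above $n$ to $n$. A point of $\Pi'_n$ *kills* the particles at $n$ by sending them to $0$. The maps $\phi_{s,t}$ form a flow with stationary independent increments, so their $n$-point motions form a compatible Markov family.

**The Feller property.** Given the processes $\Pi_n$, each particle is killed at rate at most one. Fix $N$.

During a time $h$, with probability at least $1-(N+1)h$, a given particle either stays put or stays above $N$. So $\phi_{0,h}(x)\to x$ in probability, uniformly in $x$.

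Two particles started in $\{x\ge N\}$ stay there until the first point of $\Pi_1\cup\dots\cup\Pi_N$, and then coalesce, unless one of them is killed first. The latter event has probability at most $2/N$. So $\phi_{0,t}$ is continuous in probability at $\infty$, the only non-isolated point.

These two facts give the Feller property of all the $n$-point motions.

**Exceptional times.** Almost surely, $\ell_{s,u}<\infty$ for all $s<u$. Call a pair $s<u$ *fatal* if $u\in\Pi'_{\ell_{s,u}}$. If $(s,u)$ is fatal, then so is $(s',u)$ for all $s'$ slightly larger than $s$, and $\ell_{s',u}=\ell_{s,u}$.

Fix rationals $a<a'$ and condition on the processes $\Pi_n$. Count the pairs $(n,u)$ with $u\in\Pi'_n\cap(a,a')$ and $n\in\{\ell_{s,u}:a<s<u\}$. Their number is Poisson with mean

$$\int_a^{a'}\#\{\ell_{s,u}:a<s<u\}\,du .$$

This mean is infinite, because $\ell_{s,u}\to\infty$ as $s\uparrow u$ whenever $u\notin\bigcup_n\Pi_n$. So a.s. every interval contains a fatal pair.

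For each $j$, the set of $s$ having a fatal pair $(s,u)$ with $u<s+1/j$ therefore contains a dense open set. By Baire's theorem, a.s. there is a time $s$ having fatal pairs $(s,u)$ with $u$ arbitrarily close to $s$.

**Conclusion.** Let $K$ be a perfect version. Since $M$ is countable, a.s. $K_{q,r}(y)=\delta_{\phi_{q,r}(y)}$ for all $y$ and all rational $q<r$. Take $s$ as above, and suppose that $K_{s,q}(\infty)\to\delta_\infty$ as $q\downarrow s$.

Let $r>s$ be rational. Choose a fatal pair $(s,u)$ with $u<r$, and put $n=\ell_{s,u}$. For rational $q$ slightly larger than $s$, we have $\phi_{q,r}(y)=0$ for all $y\ge n$. The flow property gives

$$K_{s,r}(\infty)(\{0\})\ \ge\ K_{s,q}(\infty)(\{y\ge n\})\longrightarrow1\qquad(q\downarrow s).$$

Hence $K_{s,r}(\infty)=\delta_0$ for every rational $r>s$. This contradicts $K_{s,r}(\infty)\to\delta_\infty$. ∎
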